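# Limiting speed of coherent spin relaxation in ferromagnets with electron-nuclear coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Coherent reversal of nuclear spins in a ferromagnet is considered for a sample whose coil is closed by an arbitrary passive circuit. The ordered electrons have two competing effects: (i) they enhance the coupling $G$ between the nuclei and the circuit, and (ii) they make the nuclear frequency sweep an interval $2\delta$ during the reversal. For the envelope equations of motion it is proved that the shortest reversal time, over all passive circuits, is of order $(G+\delta)/G^2$, up to the cube of a logarithm. For $G\ll\delta$ and circuits with short memory, the limiting time of complete reversal is $\pi\delta/G^2$. It is attained by a ladder of resonators, which turns the spins at a constant rate and removes, to leading order, the logarithmic delay of the superradiant pulse. A circuit with an echo shows that the memory condition cannot be dropped.

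## 1. Introduction

An inverted spin system can return to equilibrium in several ways. It can give its energy slowly to the lattice, it can be turned over by an applied alternating field, or it can radiate into an electric circuit whose feedback field makes the motion coherent [1, 2]. The last way needs no external drive and can take much less than the transverse relaxation time $T_2$.

Yukalov, Cottam, and Singh [3] extended the theory of this coherent relaxation to nuclei in a ferromagnet; see also Ref. [4]. They found that the electron magnetization greatly strengthens the coupling to the circuit, and that the nuclei emit a $\mathrm{sech}^2$ pulse after a delay logarithmic in the initial perturbation. Their circuit is a single $LC$ resonator, and their nuclear frequency does not depend on the nuclear polarization. However, the electron response that enhances the coupling also produces such a dependence, known as frequency pulling [5, 6]. Reversing spins therefore leave the resonance.

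The same detuning arises in anisotropic nanomagnets. There, the damping of a single resonator has been optimized numerically [7], and the detuning has been overcome by time-dependent external fields, through dynamic resonance tuning [8] or chirped driving [9]. Sum rules are known to limit the broadband response of linear passive systems [10–12]. To our knowledge, neither the best passive circuit for this nonlinear problem nor a limit on the reversal time that accounts for pulling has been found.

In the present paper we give both. The main difficulty is that a general circuit has memory: it can store the emitted energy and return it later. A rate equation combined with a sum rule is then insufficient, and we show that the bound obtained in that way can be violated. We use instead an exact identity valid for every circuit.

## 2. Electron-Nuclear Spin Model

We start from Eqs. (19), (22), and (23) of Ref. [3] for the average spins, with equal electron and nuclear densities $\rho$ and with $\hbar=1$:

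$$\dot S^-=i(\omega_e-AI^z)S^--i(\mu_eH-AI^-)S,$$

$$\dot I^-=i(\omega_n-AS+i\Gamma_2)I^--i(\mu_nH-AS^-)I^z,\qquad \dot I^z=-\mathrm{Im}\left[(\mu_nH-AS^-)(I^-)^*\right].\tag{1}$$

Here $S>0$ is the electron polarization, $\omega_{e,n}=\mu_{e,n}H_0$ are the Zeeman frequencies, $H$ is the feedback field, and $\Gamma_2=1/T_2$. For definiteness the hyperfine constant $A$ is negative, so that the nuclear frequency is $\omega_N=\omega_n+|A|S$.

The magnetization is taken to be uniform. Spin-lattice relaxation and electron damping are omitted. The mechanisms that trigger the motion are represented by an arbitrary initial tilt of the nuclear spin, whose initial length is $I$.

When $\omega_N\ll\omega_e$ and $|A|I\ll\omega_e$, the electrons follow the nuclei, and $S^-=S(\mu_eH-AI^-)/\omega_e$. The transverse field on the nuclei and the transverse magnetization become

$$\mu_nH-AS^-=\mu_*H+\frac{\delta}{I}\,I^-,\qquad M_x=\chi H+\rho\mu_*\,\mathrm{Re}\,I^-,\tag{2}$$

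where

$$\mu_*=\mu_n\frac{\omega_N}{\omega_n},\qquad \chi=\frac{\rho\mu_e^2S}{\omega_e},\qquad \delta=\frac{A^2SI}{\omega_e}.\tag{3}$$

These are the familiar enhanced moment, electron susceptibility, and frequency pulling [5, 6].

The coil, with filling factor $\eta$, is closed by any linear, passive, time-independent circuit, initially at rest. As shown in Appendix A, the strength of the feedback is limited by

$$G^2=\pi\eta_*\rho I\mu_*^2\omega_N,\qquad \eta_*=\frac{\eta}{1+4\pi\eta\chi}.\tag{4}$$

## 3. Coupled System of Equations

We put $I^-=Iue^{i\omega_Nt}$ and $I^z=-Is$, so that $s=1$ is the inverted state. For $G,\delta\ll\omega_N$ the rotating-wave approximation gives

$$\dot u=(i\delta s-\Gamma_2)u+sh,\qquad \dot s=-\mathrm{Re}(u^*h),\tag{5}$$

$$h(t)=\int_0^tK(t-t')u(t')\,dt',\qquad K(t)=\int e^{i\omega t}\,d\nu(\omega),\qquad \nu(\mathbb R)\le G^2.\tag{6}$$

The positive measure $\nu$ describes the circuit and is otherwise arbitrary. A single resonator with detuning $\Delta$ and ringing width $\kappa$ has $K=G^2e^{(i\Delta-\kappa)t}$ for $t\ge0$.

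Equations (5) and (6) result from the usual leading-order reduction. Everything below is proved for these equations without further approximation. We assume throughout that $\Gamma_2\le G$.

Since $|u|^2+s^2$ does not increase, it stays at most one, and we write $s=\cos\theta$. The *reversal time* $T(\theta_0,\theta_1)$ is the first time at which a spin starting at $\theta_0$ reaches $\theta_1>\theta_0$. Our lower bounds also hold for any start with $\theta(0)\le\theta_0$. We denote by

$$T_{1/2}=T(\pi/3,\,2\pi/3)$$

the time of passing from $s=1/2$ to $s=-1/2$.

Introduce the mode amplitudes and the distribution of emitted quanta,

$$a_\omega(t)=\int_0^te^{i\omega(t-t')}u(t')\,dt',\qquad dN_t=\tfrac12|a_\omega|^2\,d\nu.$$

Then $\dot a_\omega=i\omega a_\omega+u$ and $h=\int a_\omega\,d\nu$. Differentiation and the Cauchy–Schwarz inequality give

$$N_t(\mathbb R)=s(0)-s(t)\le2,\qquad |h|\le2G.\tag{7}$$

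Hence $|\dot s|\le2G$ and

$$T_{1/2}\ge\frac1{2G}.\tag{8}$$

This elementary bound ignores the pulling. For $G\ll\delta$ the true limit is much longer.

## 4. Separation of Fast Oscillations

In this section and the next, frequencies are measured in units of $\delta$, unless $\delta$ is displayed. Nonresonant modes make $s$ oscillate rapidly. We remove these oscillations by a change of variable, as in averaging theory [13], but keep the remainder exactly.

Let $z$, $m$, $\tilde m$ be complex constants, and let $b$ and $\tilde b$ vanish at $t=0$ and satisfy

$$\dot b=ih+izb+mu,\qquad \dot{\tilde b}=-ih^*-iz\tilde b+\tilde mu^*.\tag{9}$$

Define

$$w=s-z,\qquad c=\frac{u^*b+u\tilde b}{2},\qquad d=\frac{u^*b-u\tilde b}{2i},\qquad P=w+d.$$

From Eqs. (5) and (9),

$$\frac{d}{dt}(u^*b)=-(iw+\Gamma_2)u^*b+sh^*b+iu^*h+m|u|^2,$$

$$\frac{d}{dt}(u\tilde b)=(iw-\Gamma_2)u\tilde b+sh\tilde b-iuh^*+\tilde m|u|^2.$$

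Subtracting these and dividing by $2i$ produces the term $\mathrm{Re}(u^*h)$, which cancels $\dot s$. Therefore

$$\dot P=-wc+\frac{m-\tilde m}{2i}|u|^2+E,\qquad E=s\,\frac{h^*b-h\tilde b}{2i}-\Gamma_2d.\tag{10}$$

With $B=\max(|b|,|\tilde b|)$, Eq. (7) gives

$$|c|\le B,\qquad |d|\le B,\qquad |E|\le3GB.\tag{11}$$

## 5. Limits of Relaxation Speed

### Arbitrary circuits

For $z=x+iy$ with $y>0$, Eqs. (9) are solved by

$$b=\int\frac{a_\omega\,d\nu}{\omega-z},\qquad \tilde b=\int\frac{a_\omega^*\,d\nu}{\omega-z},\qquad m=\tilde m=\int\frac{d\nu}{\omega-z}.$$

The function $n(z,t)=\int dN_t/(\omega-z)$ satisfies $\dot n=c$. Combining this with Eq. (10), we get, as long as $P\ne0$,

$$\frac{d}{dt}\left(n+\ln P\right)=\frac{cd+E}{P}.\tag{12}$$

This is an approximate conservation law for the quanta near each frequency. We use it to show that the quanta cannot accumulate into a field strong enough to carry the spin quickly through the band.

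Let $G\le10^{-3}$, and set

$$\Lambda=\ln(1/G),\qquad \beta=10G\Lambda,\qquad y_0=2\beta.$$

Then $\Lambda>6.9$, $\beta<1/12$, and $3G<0.05\beta$. Suppose that $s(0)\ge1/2$ and that $s(T)=-1/2$ at some time

$$T\le\frac1{4000\,G^2\Lambda^3}.\tag{13}$$

We derive a contradiction in three steps.

*Choice of a frequency.* Put

$$q(x)=\int\frac{d\nu}{|\omega-x-iy_0|},\qquad J(x)=\int_0^T\frac{dt}{|s(t)-x-iy_0|}.$$

For every real $\omega$,

$$\int_{-1/4}^{1/4}\frac{dx}{|\omega-x-iy_0|}\le2\,\mathrm{arsinh}\frac1{4y_0}\le2\Lambda.$$

Thus the mean of $q/(G^2\Lambda)+J/(T\Lambda)$ over $|x|\le1/4$ is at most $8$. We fix a point $x$ at which this sum is at most $8$. With Eq. (13), this gives

$$q\le8G^2\Lambda,\qquad \beta^2J\le\tfrac15.\tag{14}$$

*Bound on the stored quanta.* The function

$$Q(t)=\int\frac{dN_t}{|\omega-x-iy_0|}$$

is continuous and vanishes at $t=0$. As long as $Q\le6\Lambda$, the Cauchy–Schwarz inequality gives $B^2\le2qQ<\beta^2$ for all $y\ge y_0$. Consequently

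$$\mathrm{Im}\,P\le-y/2,\qquad |P|\ge|w|/2\ge|s-x-iy_0|/2.$$

In particular, $\arg P$ stays in $(-\pi,0)$. Integrating the imaginary part of Eq. (12), we find

$$\mathrm{Im}\,n(x+iy,t)\le\pi+2(\beta^2+3G\beta)J<4\qquad(y\ge y_0).$$

Equation (7) also gives $\mathrm{Im}\,n\le2/y$. Now for every $v>0$,

$$\int_{y_0}^\infty\frac{dy}{v^2+y^2}=\frac{\arctan(v/y_0)}{v}\ge\frac1{\sqrt{v^2+y_0^2}},$$

and the outer inequality also holds at $v=0$. Taking $v=|\omega-x|$, integrating over $dN_t$, and splitting the $y$ integral at $y=1$, we obtain

$$Q\le\int_{y_0}^\infty\mathrm{Im}\,n(x+iy,t)\,\frac{dy}{y}\le4\Lambda+2<6\Lambda.$$

Hence $Q$ cannot reach $6\Lambda$, and $B\le\beta$ on the whole interval $[0,T]$.

*Passage through the chosen frequency.* Take $y=y_0$. Initially $\mathrm{Re}\,P\ge1/4>2\beta$, while at time $T$ we have $\mathrm{Re}\,P\le-1/4+\beta<-2\beta$. There is therefore a time interval in which $\mathrm{Re}\,P$ goes from $2\beta$ to $-2\beta$ while staying between these values.

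In that interval $|s-x|\le3\beta$, so $|w|<4\beta$. Equations (10) and (11) then give $|\dot P|\le4.05\beta^2$. The interval lasts at least $4/(4.05\beta)$, and it contributes at least $1/(4.05\beta^2)$ to $J$. This contradicts Eq. (14).

We have proved that, *for every passive circuit and $\delta\ge10^3G$,*

$$T_{1/2}>\frac{\delta}{4000\,G^2\ln^3(\delta/G)}.\tag{15}$$

The number of modes, their frequencies, and their quality factors are unrestricted. Lossless circuits are included.

### Circuits with short memory

Now let $\int_0^\infty t|K|\,dt<\infty$. The radiation damping rate

$$\gamma(\omega)=\mathrm{Re}\int_0^\infty K(t)e^{-i\omega t}dt=\pi\frac{d\nu}{d\omega}$$

is nonnegative and obeys Bode's sum rule [10],

$$\int\gamma(\omega)\,d\omega\le\pi G^2.\tag{16}$$

For real $x$ define

$$k_x(t)=e^{ixt}\int_t^\infty K(t')e^{-ixt'}dt',\qquad W(x)=\int_0^\infty|k_x(t)|\,dt.$$

We call

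$$\sigma=\frac1G\int_{-\delta}^{\delta}W(x)\,dx\le\frac{2\delta}{G}\int_0^\infty t|K|\,dt\tag{17}$$

the *memory parameter*. It is small for two broad families of circuits.

- For a response of fixed shape, $K(t)=G^2F(\delta t)$, Eq. (17) gives $\sigma=O(G/\delta)$.
- Suppose that every mode has width at least $\kappa$, in the sense that $K=e^{-\kappa t}\int e^{i\omega t}d\nu_0$ with $\nu_0\ge0$. Then $|k_x(t)|\le e^{-\kappa t}\int d\nu_0/|\kappa+i(x-\omega)|$, so $\sigma\le(2G/\kappa)\,\mathrm{arsinh}(\delta/\kappa)$. This is small whenever $\kappa\gg G\ln(\delta/G)$, whatever the shape of $\nu_0$.

Since $\dot k_x=ixk_x-K$, the functions

$$b=-i\int_0^tk_x(t-t')u(t')\,dt',\qquad \tilde b=b^*$$

solve Eqs. (9) with $z=x$, $m=-ik_x(0)$, and $\tilde m=m^*$. Now $P$ is real, $B\le W(x)$, and Eq. (10) reads

$$\dot P=-|u|^2\gamma(x)-(s-x)c+E.\tag{18}$$

Fix $0<\theta_0<\theta_1<\pi$, and suppose $\lambda=\sqrt\sigma\le1$. Let $X$ consist of those points of $[\cos\theta_1+2G,\ \cos\theta_0-2G]$ at which $W(x)\le\lambda G$. By Eq. (17), the excluded points have total length at most $\lambda$.

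For $x\in X$ we have $P(0)\ge2G$ and $P(T)\le-G$, so there is an interval in which $P$ passes from $G$ to $-G$ while staying between them. In that interval

$$|s-x|\le(1+\lambda)G,\qquad |u|^2\le f(x)\equiv1-x^2+4G.$$

Equations (11) and (18) give

$$-\dot P\le V(x)\equiv f(x)\gamma(x)+5\lambda G^2.$$

The spin therefore spends a time at least $2G/V(x)$ within a distance $(1+\lambda)G$ of $x$. Integrating over $x\in X$ and applying the Cauchy–Schwarz inequality,

$$(1+\lambda)T\ge\int_X\frac{dx}{V}\ge\left(\int_X\frac{dx}{\sqrt f}\right)^2\left(\int_X\frac Vf\,dx\right)^{-1}.$$

The first integral on the right is $\theta_1-\theta_0-O(\lambda+G)$. By Eq. (16), the second is at most $\pi G^2[1+O(\lambda)]$. Thus

$$T(\theta_0,\theta_1)\ge\frac{(\theta_1-\theta_0)^2}{\pi}\,\frac{\delta}{G^2}\left[1-O\!\left(\sqrt\sigma+\frac G\delta\right)\right],\tag{19}$$

where the constant in the error term depends only on the two angles.

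We call a reversal complete if its initial and final angles tend to $0$ and $\pi$. It then passes through any fixed pair of angles. Hence, *as $G/\delta\to0$ and $\sigma\to0$, a complete reversal takes at least $[1-o(1)]\,T_*$, where*

$$T_*=\frac{\pi\delta}{G^2}.\tag{20}$$

## 6. Nuclear Spin Dynamics

We now construct circuits that approach these limits. In this section $\Gamma_2=0$, which corresponds to reversal in a time short compared with $T_2$. Then $|u|=\sin\theta$.

Assume that $|K(t)|\le G^2e^{-\kappa t}$ with $\kappa\ge3G$. Put $R=h/u$ and $r=2G^2/\kappa$, so that $r<\kappa/2$. Equation (5) gives

$$\frac{u(t-t')}{u(t)}=\exp\left[-\int_{t-t'}^ts\,(i\delta+R)\,dt''\right].$$

As long as $|R|\le r$, this ratio has modulus at most $e^{rt'}$, and hence $|R|\le G^2/(\kappa-r)<r$. Since $R(0)=0$, it follows that $u\ne0$, $|R|<r$, and $|\dot s|\le r$ at all times.

The ratio therefore differs from $e^{-i\delta s(t)t'}$ by at most $e^{\kappa t'/2}(rt'+\delta rt'^2/2)$. We insert this in Eq. (6) and use $\dot\theta=\sin\theta\,\mathrm{Re}\,R$, obtaining

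$$\left|\frac{\dot\theta}{\sin\theta}-\gamma(\delta\cos\theta)\right|\le D+\frac{G^2}{\kappa}e^{-\kappa t},\qquad D=\frac{8G^4}{\kappa^3}+\frac{16G^4\delta}{\kappa^4}.\tag{21}$$

Suppose that $\gamma\ge\gamma_0>D$ on $[-\delta,\delta]$. Dividing by $\gamma$ and integrating shows that $T$ is finite and that

$$\left|T-\int_{\theta_0}^{\theta_1}\frac{d\theta}{\gamma(\delta\cos\theta)\sin\theta}\right|\le\frac{D}{\gamma_0}T+\frac{G^2}{\kappa^2\gamma_0}.\tag{22}$$

This estimate is uniform in the angles, so it covers arbitrarily small initial tilts. For constant $\gamma$, the leading term is the hyperbolic-tangent law of the type found in Ref. [3]. We write

$$\ell=\ln\frac{\tan(\theta_1/2)}{\tan(\theta_0/2)}.$$

### Single resonator

Here $\gamma=G^2\kappa/[\kappa^2+(\omega-\Delta)^2]$. Choose $\Delta=0$ and $\kappa=10G+\delta$. We may take $\gamma_0=G^2/2\kappa$, and then $D/\gamma_0<1/2$. Equation (22) gives $T\le4\kappa(\ell+0.01)/G^2$.

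For $T_{1/2}$ we have $\ell=\ln3$. Together with Eqs. (8) and (15), this proves that, *for all $G>0$ and $\delta\ge0$,*

$$\frac{G+\delta}{5000\,G^2\ln^3(3+\delta/G)}\ \le\ \inf_{\text{passive circuits}}T_{1/2}\ \le\ 45\,\frac{G+\delta}{G^2}.\tag{23}$$

For nearly complete reversal a single resonator is much less effective. Let $\theta_1=\pi-\theta_0$, and let $G/\delta\to0$ with $\kappa/\delta$ and $\Delta/\delta$ fixed. Equation (22) yields

$$T\simeq\frac{(\kappa^2+\Delta^2)\ell+\delta^2(\ell-2\cos\theta_0)}{G^2\kappa}.$$

Its minimum over $\kappa$ and $\Delta$ is

$$T_{LC}=\frac{2\delta}{G^2}\sqrt{\ell(\ell-2\cos\theta_0)},\tag{24}$$

which diverges logarithmically as $\theta_0\to0$.

### Optimal ladder

Equality in the Cauchy–Schwarz step leading to Eq. (19) suggests taking $\gamma\propto(\delta^2-\omega^2)^{-1/2}$. We therefore consider

$$K(t)=G^2J_0(\delta t)e^{-\kappa t}.\tag{25}$$

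This is the response of a chain of resonators tuned to $\omega_N$, each of width $\kappa$, with the sample coil in the first one. The first link has coupling $\delta/\sqrt2$ and all others have coupling $\delta/2$. Indeed, these couplings form the Jacobi matrix of the Chebyshev polynomials, whose spectral measure is the arcsine law.

For $k=\kappa/\delta\le1$, the Laplace transform of $J_0$ gives

$$\gamma(\delta\cos\theta)=\frac{G^2}{\delta}\,\mathrm{Re}\,\zeta^{-1/2},\qquad \zeta=\sin^2\theta+k^2+2ik\cos\theta.$$

The quantity $(\mathrm{Re}\,\zeta^{-1/2})^{-2}=2|\zeta|^2/(|\zeta|+\mathrm{Re}\,\zeta)$ lies between $\mathrm{Re}\,\zeta$ and $2|\zeta|-\mathrm{Re}\,\zeta$. The latter is at most $\sin^2\theta+5k$. Hence

$$\sin\theta\le\frac{G^2}{\delta\,\gamma(\delta\cos\theta)}\le\sqrt{\sin^2\theta+5k}\le\sin\theta+\sqrt{5k}.$$

We may take $\gamma_0=G^2/(\sqrt6\,\delta)$, for which $D/\gamma_0\le59\,G^2/(\delta^2k^4)$. Choosing $k=(G/\delta)^{4/9}$, we obtain from Eq. (22), for sufficiently small $G/\delta$,

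$$T(\theta_0,\theta_1)=\frac{\delta}{G^2}\left[\theta_1-\theta_0+O\!\left((1+\ell)(G/\delta)^{2/9}\right)\right],\tag{26}$$

with an absolute constant in the error term.

By Eq. (17), this circuit has $\sigma\le2(G/\delta)^{1/9}\to0$, so it belongs to the class covered by Eq. (19). Thus *the ladder attains the limit $T_*$ for complete reversal, provided $\ell\,(G/\delta)^{2/9}\to0$.*

To leading order the spin turns at the constant rate $G^2/\delta$, and the pulse has the shape $|u|^2=\sin^2(G^2t/\delta)$. The logarithmic delay survives only in the correction term, because the ladder concentrates its damping at the band edges, where the transverse spin is small. Uniform rotation is known as the fastest reversal under an external chirped field of given amplitude [9]. Here the spins generate the required field themselves.

### Circuit with an echo

It is natural to ask whether Eq. (19) holds for all circuits. It does not. In Appendix B we construct, for each sufficiently small fixed $\varepsilon>0$, circuits that return an echo of relative strength $\varepsilon$ after a time of order $1/G$. As $G/\delta\to0$, they give

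$$T_{1/2}\le\frac{\pi}{9}\,\frac{\delta}{G^2}\left[1-\frac{\varepsilon^2}{12}+O(\varepsilon^3)+o(1)\right].\tag{27}$$

This is below the value $\pi\delta/9G^2$ in Eq. (19). Memory can therefore accelerate the reversal, and Eq. (15) limits how much.

## 7. Characteristic Numerical Values

Equations (3) and (4) give $\delta=\rho I(\mu_*-\mu_n)^2/\chi$. The limiting time (20) is therefore

$$T_*=\frac{(1-\omega_n/\omega_N)^2}{\eta_*\chi\,\omega_N}.\tag{28}$$

The nuclear polarization has cancelled. For $\omega_N\gg\omega_n$ the enhancement factor $\omega_N/\omega_n$ also cancels, leaving $T_*\simeq1/(\eta_*\chi\omega_N)$. In the regime $G\ll\delta$, a larger polarization thus widens the band to be crossed just as fast as it strengthens the radiation.

Take the orders of magnitude used in Ref. [3]: $\omega_e\sim10^{11}\,\mathrm s^{-1}$, $\omega_N\sim|A|I\sim10^9\,\mathrm s^{-1}$, $\chi\sim0.1$, and $T_2\sim10^{-4}$ s. Then $\delta\sim10^7\,\mathrm s^{-1}$ and $G^2\sim3\times10^{15}\eta_*\,\mathrm s^{-2}$.

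For a filled coil, $G\sim4\times10^7\,\mathrm s^{-1}$, and Eq. (8) forbids times below about $10^{-8}$ s. Pulling dominates when $\eta\lesssim0.03$, as for small samples and films. For $\eta=10^{-3}$ we find $T_*\sim10^{-5}$ s. This last value is only indicative, since our error bounds become small only at far smaller $G/\delta$.

Table 1 compares the limiting expressions (24) and (26).

**Table 1.** Time of reversal from $\theta_0$ to $\pi-\theta_0$, in units of $\delta/G^2$, in the limit $G/\delta\to0$.

| $\theta_0$ | Optimized single resonator | Ladder |
|---|---|---|
| $10^{-1}$ | 9.8 | 2.94 |
| $10^{-2}$ | 19.1 | 3.12 |
| $10^{-4}$ | 37.6 | 3.14 |

## 8. Discussion

The theory of Ref. [3] describes coherent relaxation in one resonator at a fixed nuclear frequency. We have included frequency pulling and optimized over the circuit. The results concern the uniform envelope equations (5) and (6), so they do not cover nonuniform spin waves or relaxation through electron damping. The lower bounds allow any $\Gamma_2\le G$, whereas the constructions are proved for $\Gamma_2=0$.

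Two questions remain open. We do not know whether the logarithm in Eq. (23) can be removed, nor what the best constant is for circuits with long memory.

The results can be summarized as follows.

(i) The shortest time $T_{1/2}$ over all passive circuits is determined by Eq. (23), up to a constant and the cube of a logarithm. For strong pulling its scale is $\delta/G^2$, which is much longer than $1/G$.

(ii) For $G\ll\delta$ and short memory, the limiting time of complete reversal is $\pi\delta/G^2$. It is independent of the nuclear polarization.

(iii) The ladder (25) attains this limit with no time-dependent control. It beats the optimized single resonator by a factor that grows without bound as the initial tilt decreases.

(iv) The condition of short memory cannot be dropped from the sharp bound (19).

## Appendix A. Feedback Field

Let the coil, of inductance $L$, be closed by a passive impedance $Z(p)$, where $p$ is the Laplace variable. The Kirchhoff equation is

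$$(pL+Z)H=-4\pi\eta L\,pM_x.$$

For $Z$ consisting of a resistor and a capacitor, this is Eq. (10) of Ref. [3]. Substituting Eq. (2), we find

$$H=-4\pi\eta_*L_*Y(p)\,p\left(\rho\mu_*\mathrm{Re}\,I^-\right),\qquad Y=\frac1{pL_*+Z},\qquad L_*=L(1+4\pi\eta\chi).$$

By passivity, $Y$ is analytic with nonnegative real part for $\mathrm{Re}\,p>0$, and $0\le pL_*Y(p)\le1$ for real $p>0$. The Herglotz–Cauer representation [14] then gives

$$L_*Y(p)=\int_{[0,\infty)}\frac{p\,d\Sigma(\Omega)}{p^2+\Omega^2},$$

where $\Sigma$ is a positive measure of mass at most one. Conversely, each such nonzero measure defines a passive $Z$.

The impulse response of $L_*Y$ is $\int\cos\Omega t\,d\Sigma$. We retain the terms rotating as $e^{i\omega_Nt}$ and replace the derivative of the nuclear magnetization by multiplication by $i\omega_N$. The slow part of $h=i\mu_*He^{-i\omega_Nt}$ is then

$$h(t)=\pi\eta_*\rho I\mu_*^2\omega_N\int_0^tdt'\,u(t')\int e^{i(\Omega-\omega_N)(t-t')}\,d\Sigma(\Omega).$$

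This is Eq. (6), with $G$ given by Eq. (4).

## Appendix B. Circuit with an Echo

Set $\delta=1$ and $\Gamma_2=0$, fix a small $\varepsilon$, and put $v=3G^2(1-\varepsilon^3)$. Choose a smooth, compactly supported $\gamma_1\ge0$ such that $\gamma_1/G^2$ is independent of $G$,

$$\gamma_1(\omega)=\frac{v}{\sqrt{1-\omega^2}}\quad\text{in a neighborhood of }[-\tfrac12,\tfrac12],\qquad \int\gamma_1\,d\omega<\pi G^2.$$

This is possible because the integral over $[-\frac12,\frac12]$ equals $\pi G^2(1-\varepsilon^3)$. Define the circuit by

$$\gamma(\omega)=\gamma_1(\omega)(1+\varepsilon\cos\omega\tau),\qquad v\tau^2=\frac{3\pi}2.$$

Since $\tau\to\infty$ as $G\to0$, the Riemann–Lebesgue lemma shows that Eq. (16) holds for small $G$. The kernel is

$$K(t)=K_1(t)+\frac\varepsilon2\left[K_1(t+\tau)+K_1(t-\tau)\right],$$

where $K_1/G^2$ is a fixed Schwartz function. Below, constants in error terms containing $G$ may depend on $\varepsilon$. The others are absolute.

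We have $h=O(G^2)$ and $\dot s=O(G^2)$. Hence Eq. (5) gives

$$u(t+t')=u(t)e^{is(t)t'}+O\!\left(G^2(|t'|+t'^2)\right).$$

For $t\ge2\tau$, substitution in Eq. (6) yields

$$h(t)=u(t)\int_0^\infty K_1(t')e^{-is(t)t'}dt'+\varepsilon\gamma_1\big(s(t-\tau)\big)u(t-\tau)+O(G^4).$$

During a time $\tau$ the angle $\theta$ changes by $O(G)$. With $\psi(t)=\arg u(t)-\arg u(t-\tau)$, we therefore have

$$\dot\theta=v(1+\varepsilon\cos\psi)+O(G^3).\tag{28a}$$

Thus $\theta$ stays in $[\pi/3-O(G),\,2\pi/3]$ until the time $T_{1/2}$, which is of order $G^{-2}$.

Next, $\dot\psi=s(t)-s(t-\tau)+O(G^2)$. For $t\ge3\tau$, Eq. (28a) then implies

$$\tau\dot\psi=-\Phi(1+\varepsilon U)+O(G),\qquad \Phi=\frac{3\pi}2\sin\theta,\qquad U=\frac1\tau\int_{t-\tau}^t\cos\psi\,dt'.\tag{28b}$$

For small $G$ we have $4\le\Phi\le3\pi/2$, and on this interval $(\sin\Phi)/\Phi\le-1/6$.

Let $\langle\cdot\rangle$ denote the time average over $4\tau<t<T_{1/2}$. Multiply Eq. (28b) by $F(\Phi)e^{ij\psi}/\Phi$, where $F$ is smooth and $j=1,2$. Integration by parts shows that the left side averages to $O(\tau/T_{1/2})=O(G)$. Hence

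$$\langle Fe^{ij\psi}\rangle=-\varepsilon\langle FUe^{ij\psi}\rangle+O(G).\tag{28c}$$

Equation (28b) also gives $\psi(t')=\psi(t)+\Phi(t)(t-t')/\tau+O(\varepsilon)+O(G)$ for $t-\tau\le t'\le t$. Consequently,

$$U\cos\psi=\frac{\sin\Phi+\sin(2\psi+\Phi)-\sin2\psi}{2\Phi}+O(\varepsilon)+O(G).$$

By Eq. (28c) with $j=2$, the terms containing $2\psi$ average to $O(\varepsilon)+O(G)$. Equation (28c) with $j=1$ and $F=1$ now gives

$$\langle\cos\psi\rangle=-\varepsilon\left\langle\frac{\sin\Phi}{2\Phi}\right\rangle+O(\varepsilon^2)+O(G)\ge\frac\varepsilon{12}-O(\varepsilon^2)-O(G).$$

Finally, integrating Eq. (28a),

$$\frac\pi3=vT_{1/2}\left(1+\varepsilon\langle\cos\psi\rangle\right)+O(G),$$

which proves Eq. (27).
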